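\documentclass[amsmath,amssymb,pra]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Seedless Source-Independent Quantum Random Number Generator at the Optimal Rate with an Arbitrary Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A source-independent quantum random number generator (SI-QRNG) built from one fixed detector makes no random measurement choices. Its post-processing, however, normally needs a random seed that is independent of the untrusted source. We show that the seed can be removed at no cost in rate, for every detector with finitely many outcomes. We give an explicit, deterministic, polynomial-time protocol that is secure against arbitrarily entangled sources and quantum side information. It needs no photon-number cutoff or energy bound, and the measurement operators need not commute. Its rate is the minimum conditional von Neumann entropy compatible with the statistics, which no seeded protocol can exceed. Over $N$ rounds, at fixed security parameter, the finite-size correction is $O(\sqrt N)$ bits, of which only $O(\log^6N)$ come from removing the seed. For phase-insensitive detectors the rate is the value of a linear program. For a 32-bin time-multiplexed detector and coherent light of mean photon number one, it exceeds $0.076$ bit per sample, whereas single-round guessing-probability methods cannot certify more than $0.023$.
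\end{abstract}

\maketitle

\section{Introduction}

Quantum random number generators (QRNGs) turn measurement outcomes into bits that an adversary cannot predict \cite{review}. In a source-independent QRNG (SI-QRNG) the detector is trusted, and the adversary may supply the light. Early designs switch randomly between two conjugate measurements \cite{cao,marangon}. Later designs use one fixed positive operator-valued measure (POVM), so that no switching is needed \cite{avesani18,avesani20}.

Zhou \cite{zhou} showed that a single phase-insensitive detector suffices. His analysis bounds the single-round guessing probability by a finite semi-definite program, given the mean photon number of the source. Zhou, Han, Chen and Huang \cite{zhou26} extended the method to POVMs that are not diagonal in the Fock basis, again with a bound on the mean photon number. Both analyses are asymptotic, and both end with an entropy estimate. An entropy estimate alone does not allow deterministic extraction \cite{sv}. The user therefore needs a seed, which is a trusted supply of the resource that the device is meant to produce.

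Several approaches to avoiding the seed are known. Foreman and Masanes \cite{fm} gave deterministic extractors for Bell tests with memoryless devices. Tikas Pueyo, Fern\'andez Martos and Senno \cite{tikas} adapted them to a trusted binary measurement with an untrusted source, which is the closest result to ours. Their multi-bit extractors are not explicit, and their bound is useful only for guessing probabilities below $1/\sqrt2$. Sandfuchs, Ferradini and Renner \cite{sfr} extract from two processes acting on an entangled input, when the two entropy rates sum to more than one. A seed can also be made from two conditionally independent generators \cite{spiller}. To our knowledge, no earlier seedless protocol covers general detectors or reaches their optimal rate.

In this work we give such a protocol. It applies to every finite-outcome POVM, in any dimension and at any positive entropy rate, with a composable finite-size proof against general attacks. The difficulty is that the outcomes of a general POVM cannot be treated as independent classical symbols. Our solution is to let the first outcomes choose one target outcome for each later round. These first outcomes are only weakly random, but the source still cannot avoid all the targets. Once the targets are fixed, the question ``was the target hit?'' is a binary measurement, which can be analyzed classically. The hits yield a short uniform seed, and this seed is used to hash the remaining data.

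We use several known ideas. Extracting a seed from the source itself is due to Gabizon, Raz and Shaltiel \cite{grs}. Extraction from independent classical symbols by modular sums appears in Refs.~\cite{kz,krvz}. Letting a weak source drive further quantum measurements is the theme of Chung, Shi and Wu \cite{csw}. Our entropy bound, Lemma~\ref{lem:entropy}, is a form of entropy accumulation \cite{dfr,zfk,fkrv}. The new part is the seed generator, analyzed in Lemmas~\ref{lem:pass} and~\ref{lem:seed}, and the resulting seedless protocol.

\section{Preliminaries}

\subsection{Model and secrecy}

Logarithms are to base 2, except for $\ln$. The detector is a POVM $\{M_j\}_{j=1}^m$ with nonzero elements on a separable Hilbert space. The adversary, Eve, prepares any state $\rho_{A_1\cdots A_NE}$ and keeps $E$. The user, Alice, measures each $A_i$. The outcome string $\bx=x_1\cdots x_N$ leaves Eve with the subnormalized state
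\begin{equation}
\rho_E^{\bx}=\tr_{A_1\cdots A_N}\big[(M_{x_1}\otimes\cdots\otimes M_{x_N}\otimes I)\rho\big].
\end{equation}
As in Ref.~\cite{zhou}, the detector has no memory, and Eve has no access to its outcomes or its internal modes.

Alice outputs a string $K$ of length $\ell$, where $\ell=0$ means abort. Let $\rho^\ell_{KE}$ be the subnormalized state on the event that the length is $\ell$, and let $U_\ell$ be the uniform state of $\ell$ bits. A protocol is \emph{$\epsilon$-secret} if every source satisfies
\begin{equation}\label{eq:secret}
\sum_{\ell\ge1}\tfrac12\big\|\rho^\ell_{KE}-U_\ell\otimes\rho^\ell_E\big\|_1\le\epsilon .
\end{equation}
Fixing $\ell_0$, aborting if $\ell<\ell_0$ and otherwise keeping the first $\ell_0$ bits preserves this property.

\subsection{Entropy witnesses}

Let $\rho$ be a single-round state of finite rank. Write $p^\rho_j=\tr(\rho M_j)$, and let $H(X|E)_\rho$ be the von Neumann entropy of the outcome conditioned on a purification of $\rho$. A real function $f$ on the outcomes is a \emph{witness} if
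\begin{equation}\label{eq:witness}
p^\rho\cdot f:=\sum_jp^\rho_jf(j)\le H(X|E)_\rho\qquad\text{for all such }\rho .
\end{equation}
This is the affine min-tradeoff function of Ref.~\cite{dfr}. We write
\begin{equation}
f_{\max}=\max_jf(j),\qquad Z=\sum_j2^{-f(j)},\qquad F(\bx)=\sum_if(x_i),
\end{equation}
and call $F(\bx)$ the \emph{score}. Since $0\le H(p^\rho)-p^\rho\cdot f\le\log Z$, we have $Z\ge1$. The least entropy compatible with statistics $p$ is
\begin{equation}\label{eq:rate}
R(p)=\lim_{\xi\downarrow0}\,\inf\{H(X|E)_\rho:\|p^\rho-p\|_1\le\xi\}.
\end{equation}

Call an outcome \emph{good} if it lies in $G=\{j:f(j)>0\}$. No source can force a good outcome.

\begin{lemma}\label{lem:norm}
Let $f$ be a witness with $G\neq\emptyset$, and let $f_0=\min_{j\in G}f(j)$. Then every $j\in G$ satisfies
\begin{equation}
\|M_j\|_\infty\le\lambda:=1-\Big(\frac{f_0}{2+\log m+2\|f\|_\infty}\Big)^2 .
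\end{equation}
\end{lemma}

\begin{proof}
Take a pure state with statistics $p$, and write $p_j=1-s$. Then $H(X|E)=H(p)\le h_2(s)+s\log m$, where the binary entropy obeys $h_2(s)\le2\sqrt s$. Also $p\cdot f\ge f_0-2s\|f\|_\infty$. Equation~\eqref{eq:witness} and $s\le\sqrt s$ give $f_0\le\sqrt s\,(2+\log m+2\|f\|_\infty)$.
\end{proof}

\subsection{Seeded extraction}

We use the following version of Trevisan's extractor, due to De, Portmann, Vidick and Renner \cite[Corollary 5.4]{dpvr}. There is a constant $c_0\ge0$ such that, for input length $N'$, output length $\ell\le N'$ and error $\epsilon'$, there is a function $\mathrm{Ext}_\ell$ with seed length $O(\log^3(N'/\epsilon'))$ and the following property. If
\begin{equation}\label{eq:trevisan}
H_{\min}(X|E)\ge\ell+4\log(1/\epsilon')+c_0
\end{equation}
and the seed $Y$ is uniform and independent of $XE$, then $\mathrm{Ext}_\ell(X,Y)$ is $\epsilon'$-close in trace distance to uniform and independent of $YE$. With the Reed--Solomon--Hadamard code as its one-bit extractor, it runs in time polynomial in $N'$ and $\log(1/\epsilon')$ \cite{mps}.

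\section{Seedless SI-QRNG protocol with a single detector}\label{sec:protocol}

Alice fixes a witness $f$ with $f_{\max}>0$, a minimum rate $0<r\le f_{\max}$, the number of rounds $N\ge2$ and $\epsilon\in(0,1)$. The protocol depends on the detector only through $f$.

The following constants depend only on $f$ and $r$:
\begin{equation}
\eta=\frac r{2f_{\max}},\qquad\gamma=\frac\eta{4m},\qquad q=\text{least prime}\ge\frac8\gamma,\qquad\beta=\frac{2\gamma^2}q .
\end{equation}
Since $q\ge m$, we can fix a map $g:\F_q\to G$ under which each good outcome has at least $q/(2m)$ preimages. Next put
\begin{equation}
\delta=\frac\epsilon5,\qquad b=\Big\lceil\frac{\ln(N/(\beta\delta))}{\ln(1/\lambda)}\Big\rceil,\qquad N'=N\lceil f_{\max}+\log(m+1)\rceil,\qquad\epsilon'=\frac\delta{N'},
\end{equation}
and
\begin{equation}\label{eq:Delta}
\Delta=\log\big(1+2^{f_{\max}}+Z\big)\sqrt{8N\ln(50/\epsilon^2)} .
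\end{equation}
Let $d$ be the largest seed length of $\mathrm{Ext}_1,\dots,\mathrm{Ext}_{N'}$. Unused seed bits are ignored.

For an integer $k\ge1$, let $Q$ be the least power of $q$ with $Q\ge k/\beta$, and let $L=Q^2$. Choose the least $k$ for which
\begin{equation}\label{eq:k}
q^k\ge(Nm)^b,\qquad q^k\ge\frac{2^d}\delta,\qquad\epsilon_s:=q^kL\exp\Big[-\frac{(1-\lambda)\gamma L}{2q^2}\Big]\le\frac\delta N .
\end{equation}
Here $L=\Theta(k^2)$, so the last condition holds for all $k$ above a constant times $\log(N/\epsilon)$. Hence $k=O(\log^3(N/\epsilon))$ and $L=O(\log^6(N/\epsilon))$.

We also need vectors $a_1,\dots,a_L\in\F_q^k$, which we take from the powering construction of Ref.~\cite{aghp}. Identify the index $i$ with a pair $(\xi,\chi)\in\F_Q^2$ and set
\[
a_i=\big(\mathrm{Tr}(\chi),\mathrm{Tr}(\chi\xi),\dots,\mathrm{Tr}(\chi\xi^{k-1})\big),
\]
where $\mathrm{Tr}:\F_Q\to\F_q$ is the field trace. For $u\neq0$ we have $\langle u,a_i\rangle=\mathrm{Tr}(\chi P_u(\xi))$, with $P_u$ a nonzero polynomial of degree below $k$. Unless $\xi$ is a root of $P_u$, this value is uniformly distributed as $\chi$ varies. Therefore
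\begin{equation}\label{eq:code}
\frac{\#\{i:\langle u,a_i\rangle=c\}}L\le\frac1q+\beta\le\frac\gamma4\qquad\text{for all }u\in\F_q^k\setminus\{0\},\ c\in\F_q .
\end{equation}

If $\eta N<b+L$ or $2N<\ln(2/\delta^2)$, the run is too short and Alice outputs nothing. Otherwise she proceeds as follows.
\begin{enumerate}
\item She measures the $N$ signals and obtains $\bx$.
\item She finds the round $\tau$ of the $b$-th good outcome, and aborts if there is none. She encodes the positions and values of the first $b$ good outcomes injectively as a \emph{record} $w\in\F_q^k$. The \emph{targets} are $y_i=g(\langle w,a_i\rangle)$ for $i=1,\dots,L$.
\item She cuts the rounds after $\tau$ into consecutive blocks of length $L$, ignoring an incomplete last block. For a block with outcomes $z_1\cdots z_L$, she sets $B_i=1$ (a \emph{hit}) if $z_i=y_i$, and $B_i=0$ otherwise. A block \emph{passes} if it has at least $\gamma L$ hits. She aborts if no block passes.
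\item From the first passing block she computes $S=\sum_iB_ia_i\in\F_q^k$. She reads $S$ as an integer in $\{0,\dots,q^k-1\}$ and sets $Y=S\bmod2^d$.
\item She replaces the outcomes of that block by a symbol $*$ with $f(*)=0$, and calls the resulting length-$N$ string $\bx'$. She sets
\begin{equation}\label{eq:length}
\ell=\max\big\{0,\lfloor F(\bx')-\Delta-L\log Z-5\log(1/\epsilon')-c_0\rfloor\big\}.
\end{equation}
If $\ell\ge1$, she encodes $\bx'$ in $N'$ bits and outputs $K=\mathrm{Ext}_\ell(\bx',Y)$.
\end{enumerate}
All steps are deterministic. For rational $f$, and with the subtracted terms in Eq.~\eqref{eq:length} rounded up, they take time polynomial in $N$ and $\log(1/\epsilon)$.

\begin{theorem}\label{thm:main}
There is a constant $C=C(f,r)$ such that the following holds for every detector that has $f$ as a witness.
\begin{enumerate}
\item[(i)] The protocol is $\epsilon$-secret.
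\item[(ii)] For every source, except with probability $\epsilon$, a score $F(\bx)\ge rN$ leads to an output of length
\begin{equation}\label{eq:main}
\ell\ge F(\bx)-\Delta-C\log^6(N/\epsilon).
\end{equation}
\end{enumerate}
\end{theorem}

The guarantee in (ii) depends only on the outcome frequencies of the whole run, and holds for drifting or entangled sources. For a stationary source it gives the best possible rate.

\begin{theorem}\label{thm:opt}
Let the honest source send independent copies of a state with statistics $p$.
\begin{enumerate}
\item[(i)] $R(p)$ is the supremum of $p\cdot f$ over witnesses. The supremum is attained if $p$ lies in the relative interior of the set of attainable statistics. Moreover, $R(p)>0$ if and only if some outcome has $p_j>0$ and $\|M_j\|_\infty<1$.
\item[(ii)] For every witness with $p\cdot f>0$, the protocol with $r=p\cdot f/2$ outputs, with probability at least $1-2\epsilon$,
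\[
\ell\ge N\,p\cdot f-O\big(\sqrt{N\log(2/\epsilon)}+\log^6(N/\epsilon)\big).
\]
\item[(iii)] Suppose that an $\epsilon$-secret protocol processes $\bx$, possibly with an independent seed that Eve later learns. If it outputs $\ell_0$ bits from the honest source with probability at least $1-\epsilon_c$, then
\[
(1-\epsilon-\epsilon_c)\,\ell_0\le NR(p)+2 .
\]
\end{enumerate}
Thus, for vanishing errors, $R(p)$ is the optimal rate both with and without a seed.
\end{theorem}

Theorem~\ref{thm:opt} is proved in Appendix~\ref{app:opt}.

If $f$ is constant, Theorem~\ref{thm:main} also gives a generator that never aborts. Alice takes $r=f$ and outputs zeros when the protocol fails, which adds at most $\epsilon$ to the error. For the qubit trine POVM, the constant witness $\log(3/2)$ gives that many bits per round from any source. No $\F_2$-linear extractor can replace the protocol here. Any Boolean function of three outcomes is constant on two of them, and a suitable pure state excludes the third. A product source can therefore fix any XOR of single-round functions.

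\section{Security analysis}

\subsection{Dimension reduction}

It suffices to prove Theorem~\ref{thm:main} in finite dimension. Take finite-rank projectors $P$ and $P_E$ that increase to the identity. The normalized compressions of $\rho_{A_1\cdots A_NE}$ by $P^{\otimes N}\otimes P_E$ converge to it in trace norm. On a compressed state the detector acts as the POVM $\{PM_jP\}$, which again has $f$ as a witness. The protocol is therefore unchanged. The left side of Eq.~\eqref{eq:secret} and the failure probability in Theorem~\ref{thm:main}(ii) are continuous in trace norm, so bounds that do not depend on the dimension pass to the limit.

From now on all spaces are finite dimensional. We also let $E$ purify $A_1\cdots A_N$, which can only help Eve.

\subsection{Entropy of the raw data}

\begin{lemma}\label{lem:entropy}
If $2N\ge\ln(2/\delta^2)$, there are operators $\tilde\rho_E^{\bx}\succeq0$ of total trace at most one such that
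\begin{equation}\label{eq:dominate}
\tilde\rho_E^{\bx}\preceq2^{\Delta-F(\bx)}\rho_E\quad\text{for all }\bx,\qquad\tfrac12\sum_{\bx}\|\rho_E^{\bx}-\tilde\rho_E^{\bx}\|_1\le\delta .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:entropy}. The value of $\Delta$ enters the rest of the analysis only through Eq.~\eqref{eq:dominate}, so any sharper bound of this form carries over to the seedless protocol.

\subsection{The source cannot avoid the targets}

Call a block \emph{rich} if it contains at least $\eta L$ good outcomes. We first show that a rich block fails for only a bounded number of records, and then that Eve cannot steer the record into this set.

\begin{lemma}\label{lem:pass}
If $\eta N\ge b+L$, then for every source the probability that $F(\bx)\ge rN$ and no block passes is at most $\delta$.
\end{lemma}

\begin{proof}
Fix the outcomes $z_1\cdots z_L$ of a rich block. Let $\mathcal W$ be the set of $w\in\F_q^k$ for which it fails. We claim that
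\begin{equation}\label{eq:list}
|\mathcal W|<1/\beta .
\end{equation}
Assume that $\mathcal W$ is nonempty. Let $\nu_i$ be the distribution of $\langle w,a_i\rangle$ for $w$ uniform in $\mathcal W$, and let $\nu$ be uniform on $\F_q$. Put $C_i=g^{-1}(z_i)$, which is empty if $z_i$ is not good. Write $\Ex_i$ for the average over $i=1,\dots,L$.

Richness gives $\Ex_i\,\nu(C_i)\ge\eta/(2m)=2\gamma$. Failure for every $w\in\mathcal W$ gives $\Ex_i\,\nu_i(C_i)<\gamma$. On the other hand, for independent uniform $w,w'\in\mathcal W$, Eq.~\eqref{eq:code} with $u=w-w'$ gives
\[
\Ex_i\|\nu_i-\nu\|_2^2=\Pr_{i,w,w'}[\langle w-w',a_i\rangle=0]-\frac1q\le\frac1{|\mathcal W|}+\beta .
\]
By the Cauchy--Schwarz inequality,
\[
\gamma<\tfrac12\Ex_i\|\nu_i-\nu\|_1\le\tfrac12\sqrt{q\,(1/|\mathcal W|+\beta)} .
\]
Since $4\gamma^2/q=2\beta$, this proves Eq.~\eqref{eq:list}.

Now suppose that $F(\bx)\ge rN$. Then $\bx$ has at least $rN/f_{\max}=2\eta N$ good outcomes, so $\tau$ exists. The complete blocks contain at least $2\eta N-b-L\ge\eta N$ good outcomes. There are at most $N/L$ blocks, so one of them is rich.

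Fix a value of $\tau$ and a string $\mathbf v$ of outcomes for the rounds after $\tau$ that contains a rich block. Let $M_{\mathbf v}$ be its POVM element. A record $w$ ending at round $\tau$ has a POVM element $M_w$ on the first $\tau$ systems. It is a tensor product of $b$ good elements and $\tau-b$ copies of $\sum_{j\notin G}M_j$. Lemma~\ref{lem:norm} gives $M_w\preceq\lambda^bI$, so even for an entangled source
\[
\Pr[w,\mathbf v]=\tr[\rho\,(M_w\otimes M_{\mathbf v})]\le\lambda^b\tr[\rho\,(I\otimes M_{\mathbf v})].
\]
By Eq.~\eqref{eq:list}, fewer than $1/\beta$ records make the first rich block of $\mathbf v$ fail. Summing over these records, over $\mathbf v$ and over $\tau$ gives a probability of at most $N\lambda^b/\beta\le\delta$.
\end{proof}

\subsection{The hits give a uniform seed}

The test in step 3 and the seed in step 4 use the same hits. We therefore need uniformity on the event that the block passes.

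\begin{lemma}\label{lem:seed}
Fix targets $y_1,\dots,y_L\in G$. Let $\varrho$ be any subnormalized state of one block and $E$. Let $\omega_{SE}$ be the subnormalized state of $S$ and $E$ on the event that the block passes, and let $U_S$ be uniform on $\F_q^k$. Then
\begin{equation}
\tfrac12\|\omega_{SE}-U_S\otimes\omega_E\|_1\le\epsilon_s\tr\varrho .
\end{equation}
\end{lemma}

\begin{proof}
The bit $B_i$ is the outcome of the binary POVM $\{M_{y_i},I-M_{y_i}\}$ on the $i$-th system. Choose an eigenbasis of $M_{y_i}$ for each $i$, and let $\{|e\rangle\}$ be the product basis. The joint state of $B=(B_1,\dots,B_L)$ and $E$ is
\[
\sum_eP_e\otimes\langle e|\varrho|e\rangle .
\]
Under each distribution $P_e$ the bits are independent, and $s_i:=\Pr[B_i=1]\le\lambda$ by Lemma~\ref{lem:norm}. By the triangle inequality it suffices to treat one such distribution, with $E$ trivial. Put $T=\gamma L$, $|B|=\sum_iB_i$ and $\zeta=\exp[-(1-\lambda)T/(2q^2)]$.

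If $\sum_is_i\le T/2$, the distance is at most the probability of passing, and
\[
\Pr[|B|\ge T]\le2^{-T}\,\Ex\,2^{|B|}\le2^{-T}e^{T/2}\le e^{-T/6}\le\epsilon_s .
\]

Now let $\sum_is_i>T/2$. For $u\neq0$ and an integer $h$,
\begin{equation}\label{eq:fourier}
\Ex\big[\mathbf 1_{|B|=h}\,e^{2\pi\mathrm i\langle u,S\rangle/q}\big]=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,e^{-\mathrm ih\vartheta}\prod_{i=1}^L\big(1-s_i+s_ie^{\mathrm i\phi_i}\big),\qquad\phi_i=\vartheta+\frac{2\pi\langle u,a_i\rangle}q .
\end{equation}
Every factor has modulus at most one. For each $\vartheta$, at most one $c\in\F_q$ puts $\vartheta+2\pi c/q$ at distance less than $\pi/q$ from $2\pi\mathbb Z$. By Eq.~\eqref{eq:code}, at most $T/4$ indices have $\langle u,a_i\rangle=c$. The other indices therefore carry a total weight $\sum s_i\ge T/4$. Each of them has $\sin^2(\phi_i/2)\ge\sin^2(\pi/2q)\ge q^{-2}$, and hence
\[
|1-s_i+s_ie^{\mathrm i\phi_i}|=\sqrt{1-4s_i(1-s_i)\sin^2(\phi_i/2)}\le e^{-2(1-\lambda)s_i/q^2}.
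\]
So Eq.~\eqref{eq:fourier} has modulus at most $\zeta$. Sum over the at most $L$ values $h\ge T$ and invert the Fourier transform on $\F_q^k$. For every $S_0\in\F_q^k$ this gives
\[
\big|\Pr[S=S_0,\ \text{pass}]-q^{-k}\Pr[\text{pass}]\big|\le L\zeta .
\]
The distance is thus at most $q^kL\zeta=\epsilon_s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If the run is too short, secrecy is trivial. In that case $Nf_{\max}=O(\log^6(N/\epsilon))$, so (ii) holds for large enough $C$. Assume from now on that the run is not too short.

For (ii), note that $F(\bx')\ge F(\bx)-Lf_{\max}$ whenever a block passes. Lemma~\ref{lem:pass} and Eq.~\eqref{eq:length} then give Eq.~\eqref{eq:main}.

For (i), let $\omega_{SX'E}$ be the subnormalized state on the event that some block passes, where $X'$ holds $\bx'$. We bound the error in three steps.

\emph{Replacing the seed.} A string $\bx'$ that can occur fixes the record, the targets and the position of the starred block. It also shows that all earlier blocks failed. Let $\varrho^{\bx'}$ be the subnormalized state of the starred systems and $E$ after the other rounds have given the outcomes in $\bx'$. The protocol produces $\bx'$ exactly when these outcomes occur and the starred block passes. Lemma~\ref{lem:seed} therefore applies to each $\varrho^{\bx'}$.

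For each of the at most $N$ positions of the starred block, the traces of the $\varrho^{\bx'}$ sum to at most one. Hence $\omega_{SX'E}$ is within $N\epsilon_s\le\delta$ of $U_S\otimes\omega_{X'E}$. Reducing a uniform $S$ modulo $2^d$ gives a string within $2^d/q^k\le\delta$ of uniform. The length $\ell$ depends only on $\bx'$, so replacing the seed does not change $\rho^\ell_E$. We may therefore take $Y$ uniform and independent of $X'E$, at a cost of $2\delta$ in Eq.~\eqref{eq:secret}.

\emph{Smoothing.} Let $\tilde\omega_E^{\bx'}$ be the sum of $\tilde\rho_E^{\bx}$ over the strings $\bx$ that lead to $\bx'$. These strings differ only in the starred block, so Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:marginal}
\tilde\omega_E^{\bx'}\preceq Z^L\,2^{\Delta-F(\bx')}\rho_E .
\end{equation}
It also shows that $\tilde\omega_{X'E}$ is within $\delta$ of $\omega_{X'E}$. Replacing $\omega$ by $\tilde\omega$ in both terms of Eq.~\eqref{eq:secret} costs $2\delta$.

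\emph{Extraction.} Fix $\ell\ge1$ and restrict $\tilde\omega$ to the strings $\bx'$ that give this length. By Eqs.~\eqref{eq:length} and~\eqref{eq:marginal}, each of them satisfies
\[
\tilde\omega_E^{\bx'}\preceq2^{-\ell-5\log(1/\epsilon')-c_0}\rho_E .
\]
If the restricted state has trace at most $\epsilon'$, it contributes at most $\epsilon'$. Otherwise its normalization satisfies Eq.~\eqref{eq:trevisan}, and it again contributes at most $\epsilon'$. Since $\ell\le Nf_{\max}\le N'$, all lengths together contribute at most $N'\epsilon'=\delta$.

The total error is at most $5\delta=\epsilon$. \qed

The proof uses the witness property separately in each round. It therefore also covers a POVM that differs between rounds or is imperfectly known, provided that $f$ is a witness for every possibility.

\section{Example: phase-insensitive detectors}

A phase-insensitive detector has $M_j=\sum_n\theta_j^{(n)}|n\rangle\langle n|$. For any input $\rho$, the state of the outcome and $E$ is a mixture, with weights $\langle n|\rho|n\rangle$, of product states whose outcome distribution is $\theta^{(n)}$. Concavity of the conditional entropy gives
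\[
H(X|E)_\rho\ge\sum_n\langle n|\rho|n\rangle H(\theta^{(n)}),
\]
with equality for Fock states. So $f$ is a witness exactly when it satisfies Eq.~\eqref{eq:witness} on Fock states, and
\begin{equation}\label{eq:lp}
R(p)=\sup\big\{p\cdot f:\ \theta^{(n)}\cdot f\le H(\theta^{(n)})\ \text{for all }n\ge0\big\}.
\end{equation}
This is a linear program in $m$ variables. The mean photon number does not appear in it.

Consider the time-multiplexed detector \cite{achilles} of Ref.~\cite{zhou}, with 32 bins. We take the ten outcomes to be $0,\dots,8$ clicks and ``9 or more''. With $S(n,j)$ the Stirling number of the second kind, $n$ photons give $j$ clicks with probability
\begin{equation}
\theta_j^{(n)}=\binom{32}j\frac{j!\,S(n,j)}{32^n}.
\end{equation}
(Ref.~\cite{zhou} prints $\binom nj$ here, but normalization requires $\binom{32}j$.) Choose
\[
f(2)=0.2,\qquad f(3)=0.47,\qquad f(4)=0.76,\qquad f(5)=1,
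\]
and $f=0$ on the other outcomes. The constraints for $n=0,1$ read $0\le0$. The next four hold by the following table, whose last three columns are rounded.
\begin{center}
\begin{tabular}{c|l|c|c|c}
$n$ & $32^{n-1}(\theta_1^{(n)},\dots,\theta_n^{(n)})$ & $\theta^{(n)}\cdot f$ & $H(\theta^{(n)})$ & $\max_j\theta_j^{(n)}$\\\hline
2 & $(1,31)$ & 0.1938 & 0.2006 & 0.9688\\
3 & $(1,93,930)$ & 0.4450 & 0.4502 & 0.9082\\
4 & $(1,217,5580,26970)$ & 0.7069 & 0.7145 & 0.8231\\
5 & $(1,465,23250,269700,755160)$ & 0.9262 & 0.9717 & 0.7202
\end{tabular}
\end{center}
For $n\ge6$, the first six photons already fall in distinct bins with probability above $0.6$. Thus $-\log\theta_j^{(n)}\ge1\ge f(j)$ for all $j\le5$, and the constraint holds term by term. Hence $f$ is a witness for light of any intensity.

For a coherent state of mean photon number one, the number of clicks is binomial with parameters $32$ and $1-e^{-1/32}$. This gives $(p_2,p_3,p_4,p_5)\approx(0.18386,0.05836,0.01343,0.00239)$, so $p\cdot f>0.076$.

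For comparison, let Eve send Fock states with Poisson weights $e^{-1}/n!$ and remember $n$. This attack reproduces both the statistics and the mean photon number. The weight on $n\ge6$ is below $6\times10^{-4}$. The table then bounds the conditional entropy by $0.081$, and gives a guessing probability above $0.9844$. Therefore
\begin{equation}
0.076<R(p)<0.081,\qquad-\log p_{\mathrm{guess}}<0.023 .
\end{equation}
The second bound limits every valid single-round guessing-probability analysis of this setup, including those of Refs.~\cite{zhou,zhou26}. The gain by a factor of more than three comes from using the von Neumann entropy. Theorem~\ref{thm:main} shows that this larger rate is available with no seed and no intensity monitor.

\section{Conclusion}

Any trusted memoryless detector that can certify randomness from an untrusted source can do so without initial randomness, at the same asymptotic rate. The protocol is explicit, its security is composable against general attacks, and its finite-size bound does not depend on the dimension or energy of the source.

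Two limitations remain. First, the constant $C$ in the logarithmic term is very large for our parameter choices. The result settles the rate and bounds the order of the corrections, but a practical implementation would need a more economical seed generator. We also do not claim that the constant in $\Delta$ is optimal. Second, the analysis does not cover detector memory, or an adversary who is correlated with the detector's internal modes \cite{senno}.

\appendix

\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

The argument chains a weighted R\'enyi quantity over the rounds, as in Refs.~\cite{dfr,zfk,fkrv}. Put $\kappa=\ln(1+2^{f_{\max}}+Z)>1$, let $0<t\le1/\kappa$, and let $\alpha=1+t$. The sandwiched R\'enyi divergence is $\tilde D_\alpha=t^{-1}\log\tilde Q_\alpha$, where
\[
\tilde Q_\alpha(\rho\|\sigma)=\tr\big(\sigma^{-t/2\alpha}\rho\,\sigma^{-t/2\alpha}\big)^\alpha .
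\]

\emph{One round.} Let $\rho$ be any state of $A_1\cdots A_N$, purified by $E$, and measure only one system. Write $M_j$ for the POVM element tensored with the identity on the other systems. Restrict $E$ to the support of $\rho_E$ and put
\[
\sigma=\sum_j2^{-f(j)}|j\rangle\langle j|\otimes\rho_E .
\]
The other systems and $E$ together purify the measured system. Strong subadditivity and Eq.~\eqref{eq:witness} therefore give
\[
D(\rho_{XE}\|\sigma)=p\cdot f-H(X|E)\le0 .
\]

Let $(r_a,|u_a\rangle)$ and $(s_c,|v_c\rangle)$ be the eigenpairs of $\rho_{XE}$ and $\sigma$. Let $W$ take the value $\ln(r_a/s_c)$ with probability $r_a|\langle u_a|v_c\rangle|^2$. Then $\Ex W=D(\rho_{XE}\|\sigma)\ln2\le0$ and $\Ex e^{-W}\le\tr\sigma=Z$. Since $\rho_E^j\preceq\rho_E$, we also have
\[
\Ex e^W=\sum_j2^{f(j)}\tr\big[\rho_E^j\rho_E^{-1}\rho_E^j\big]\le2^{f_{\max}} .
\]
Thus $\Ex e^{|W|}\le e^\kappa$, and Jensen's inequality gives $\Ex e^{|W|/\kappa}\le e$. Comparing power series, using $t\kappa\le1$, gives
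\[
e^{tW}\le1+tW+t^2\kappa^2\big(e^{|W|/\kappa}-1\big).
\]
The sandwiched quantity is at most the Petz quantity \cite{tomamichel}, so
\begin{equation}\label{eq:one}
\tilde Q_\alpha(\rho_{XE}\|\sigma)\le\tr\big(\rho_{XE}^\alpha\sigma^{-t}\big)=\Ex e^{tW}\le e^{2t^2\kappa^2}.
\end{equation}

\emph{All rounds.} In the Schmidt basis, $\rho_E^j$ is the transpose of $\sqrt\rho\,M_j\sqrt\rho$. Hence
\begin{equation}\label{eq:form}
\tilde Q_\alpha(\rho_{XE}\|\sigma)=\sum_j2^{tf(j)}\tr\big(\sqrt{M_j}\,\rho^{1/\alpha}\sqrt{M_j}\big)^\alpha .
\end{equation}
For any nonzero $V\succeq0$, apply Eqs.~\eqref{eq:one} and~\eqref{eq:form} to the state $V^\alpha/\tr V^\alpha$. This gives
\[
\sum_j2^{tf(j)}\tr\big(\sqrt{M_j}\,V\sqrt{M_j}\big)^\alpha\le e^{2t^2\kappa^2}\tr V^\alpha .
\]

Now let $\rho$ be the actual source state, and put $\sigma_N=\sum_{\bx}2^{-F(\bx)}|\bx\rangle\langle\bx|\otimes\rho_E$. Equation~\eqref{eq:form} also holds for the product POVM, with $F$ in place of $f$. Applying the last inequality once per round, starting from $V=\rho^{1/\alpha}$, yields
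\[
\tilde D_\alpha(\rho_{X^NE}\|\sigma_N)\le2Nt\kappa^2\log e .
\]

\emph{Smoothing.} By Ref.~\cite[Proposition 6.5]{tomamichel}, there is a subnormalized state $\tilde\rho$, within purified distance $\delta$ of $\rho_{X^NE}$, such that $\tilde\rho\preceq2^\Lambda\sigma_N$ with
\[
\Lambda=\tilde D_\alpha(\rho_{X^NE}\|\sigma_N)+t^{-1}\log(2/\delta^2).
\]
The purified distance bounds the trace distance. Dephasing $X^N$ preserves both the distance bound and the operator inequality. Finally choose $t=\kappa^{-1}\sqrt{\ln(2/\delta^2)/(2N)}$, which is at most $1/\kappa$ by hypothesis. Then
\[
\Lambda\le\kappa\log e\,\sqrt{8N\ln(2/\delta^2)}=\Delta ,
\]
which proves Eq.~\eqref{eq:dominate}. \qed

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

(i) The entropy $H(X|E)_\rho$ is convex in $\rho$, because the holder of a purification can learn which component of a mixture was sent. By Eq.~\eqref{eq:rate}, $R$ is therefore convex and lower semicontinuous. Such a function is the supremum of its affine minorants, and it has a supporting affine function at each relative interior point of its domain \cite[Theorems 12.1 and 23.4]{rockafellar}. On the probability simplex every affine function has the form $p\cdot f$, and it lies below $R$ exactly when $f$ is a witness.

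Since $\rho_E^j\preceq\|M_j\|_\infty\rho_E$, the choice $f(j)=-\log\|M_j\|_\infty$ gives $\rho_{XE}\preceq\sigma$ in the notation of Appendix~\ref{app:entropy}. Then $D(\rho_{XE}\|\sigma)\le0$, so this $f$ is a witness. It has $p\cdot f>0$ if some outcome has $p_j>0$ and $\|M_j\|_\infty<1$. If there is no such outcome, Lemma~\ref{lem:norm} shows that every witness is nonpositive on the support of $p$, and so $R(p)=0$.

(ii) By Hoeffding's inequality, $F(\bx)\ge Np\cdot f-\|f\|_\infty\sqrt{2N\ln(1/\epsilon)}$ except with probability $\epsilon$. If the right side is at least $rN$, apply Theorem~\ref{thm:main}(ii). Otherwise $Np\cdot f=O(\sqrt{N\log(2/\epsilon)})$, and the claim is trivial.

(iii) By truncation we may assume that the protocol outputs $\ell_0$ bits or aborts. Set $K$ to the zero string on abort. For $\xi>0$, choose a finite-rank state $\rho$ with $\|p^\rho-p\|_1\le\xi$ and $H(X|E)_\rho\le R(p)+\xi$. Eve sends $\rho^{\otimes N}$ and keeps the purifications. The protocol then accepts with probability $P_{\rm acc}\ge1-\epsilon_c-N\xi$.

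Let $E'$ consist of the purifications, the seed and the abort flag. The output is a function of $\bx$ and the independent seed, so
\[
H(K|E')\le N(R(p)+\xi).
\]
In the ideal state this entropy equals $P_{\rm acc}\ell_0$. The two states are classical on $K$ and within trace distance $\epsilon$. Their conditional entropies therefore differ by at most $\epsilon\ell_0+(1+\epsilon)h_2(\epsilon/(1+\epsilon))\le\epsilon\ell_0+2$ \cite[Lemma 2]{winter}. Letting $\xi\to0$ proves the claim. \qed

\end{document}
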